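\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\Ne}{\mathrm{ne}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{The largest crossing and nesting of a random set partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The crossing and nesting numbers of Chen, Deng, Du, Stanley, and Yan are the set partition analogues of the lengths of the longest monotone subsequences of a permutation. For random complete matchings their limit law is of Tracy--Widom type, by work of Baik, Rains, and Jenkins. This paper determines the limit law for uniformly random set partitions, where the answer is different. If $m\log m=n$, then both statistics of a random partition of $[n]$ are close to $2\sqrt m+\frac14m^{1/6}(\log m)^{2/3}$, and on the scale $m^{1/6}(\log m)^{-1/3}$ they converge to independent Gumbel variables. We prove this, with convergence of all moments, for set partitions whose arcs carry any fixed number of colors. The proof starts from Marberg's decomposition of a colored partition into walks on Young's lattice, and ends with the asymptotics of the smallest eigenvalue of an operator on the Young diagrams inside a rectangle.
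\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Let $P$ be a partition of the set $[n]=\{1,2,\dots,n\}$. An \emph{arc} of $P$ is a pair $(i,j)$, with $i<j$, of consecutive elements of one block. Arcs $(i_1,j_1),\dots,(i_k,j_k)$ form a \emph{$k$-crossing} or a \emph{$k$-nesting} when, respectively,
\[
i_1<\dots<i_k<j_1<\dots<j_k\qquad\text{or}\qquad i_1<\dots<i_k<j_k<\dots<j_1 .
\]
Write $\Cr(P)$ and $\Ne(P)$ for the sizes of the largest crossing and the largest nesting in $P$. Chen, Deng, Du, Stanley, and Yan \cite{CDDSY} introduced these statistics and proved, by means of the Robinson--Schensted correspondence, that their joint distribution is symmetric.

What does this distribution look like when $n$ is large? For monotone subsequences of permutations the same question is Ulam's problem, whose limit law was found by Baik, Deift, and Johansson \cite{BDJ}. The answer is also known for \emph{complete matchings}, the partitions in which every block has two elements. In the following theorem the marginal laws come from \cite{BR} by way of \cite{CDDSY}, and the independence is due to \cite{BJ}.

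\begin{theorem}[Baik and Rains \cite{BR}; Baik and Jenkins \cite{BJ}]\label{match-thm}
Let $M$ be a uniformly random complete matching of $[2n]$. After subtracting $\sqrt{2n}$ and dividing by $\frac12(2n)^{1/6}$, the statistics $\Cr(M)$ and $\Ne(M)$ converge to independent variables with the GOE Tracy--Widom distribution.
\end{theorem}

For set partitions themselves the problem appears to have remained open. We know of no earlier limit law, nor of an earlier statement of the first-order asymptotics. The closest results concern either the total number of $2$-crossings, which Chern, Diaconis, Kane, and Rhoades \cite{CDKR} showed to be asymptotically normal, or the enumeration of partitions with $\Cr(P)<k$ for fixed $k$, as in \cite{BMX}. The proof of Theorem \ref{match-thm} rests on determinantal formulas for the number of matchings with $\Cr(M)<k$, and we have no such formulas for set partitions.

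Our substitute is an idea from Marberg's study \cite{Marberg} of colored set partitions. An \emph{$r$-colored partition} $\Lambda$ of $[n]$ is a partition together with a map from its arcs to $[r]$. Let $\Lambda_c$ be the uncolored partition whose arcs are the arcs of $\Lambda$ of color $c$, and set $\Cr(\Lambda)=\max_c\Cr(\Lambda_c)$ and $\Ne(\Lambda)=\max_c\Ne(\Lambda_c)$. Marberg observed that the partitions $\Lambda_c$ interact only through their sets of block minima and maxima. Once these sets are fixed, each color can be turned into a matching, and then into a walk on Young's lattice, without regard to the others. He used this to prove symmetry and enumeration theorems. We read it as a statement of conditional independence. The minima and maxima of a random partition are easy to control, and given them we are left with $r$ independent random matchings.

\subsection{Results}

Fix a positive integer $r$. Define the real number $m=m(n,r)$ by $rm\log(r^2m)=n$, so that $m\sim n/(r\log n)$, and let
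\begin{equation}\label{norm}
L=\log m,\qquad b_n=m^{1/6}L^{-1/3},\qquad a_n=2\sqrt m+\tfrac14m^{1/6}L^{2/3}+b_n\log\frac{L^{2/3}}{6\pi}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main-thm}
Take $r=1$ and let $P$ be a uniformly random partition of $[n]$. For all $y,z\in\RR$,
\[
\lim_{n\to\infty}\PP\bigl(\Cr(P)\le a_n+yb_n\text{ and }\Ne(P)\le a_n+zb_n\bigr)=\exp\left(-e^{-y}-e^{-z}\right).
\]
\end{theorem}

This is the first case of a statement about colored partitions. A \emph{Gumbel variable} is one with distribution function $\exp(-e^{-y})$.

\begin{theorem}\label{color-thm}
Let $\Lambda$ be a uniformly random $r$-colored partition of $[n]$. As $n\to\infty$, the $2r$ variables
\[
\frac{\Cr(\Lambda_c)-a_n}{b_n}\qquad\text{and}\qquad\frac{\Ne(\Lambda_c)-a_n}{b_n}\qquad(c\in[r])
\]
converge jointly, in distribution and in all moments, to independent Gumbel variables.
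\end{theorem}

The maximum of $r$ independent Gumbel variables is a Gumbel variable shifted by $\log r$. Writing $\gamma$ for Euler's constant, we therefore have:

\begin{corollary}
The statistics $\Cr(\Lambda)$ and $\Ne(\Lambda)$ each have mean $a_n+(\gamma+\log r+o(1))b_n$ and variance $(\pi^2/6+o(1))b_n^2$, and their correlation tends to zero. If $j=a_n+(y+o(1))b_n$ and $k=a_n+(z+o(1))b_n$, then the proportion of $r$-colored partitions of $[n]$ with no $j$-crossing and no $k$-nesting in a single color tends to $\exp(-re^{-y}-re^{-z})$.
\end{corollary}

The contrast with Theorem \ref{match-thm} has a simple explanation. In a random matching, the number of arcs passing over a position peaks at the midpoint, and the largest crossing forms there. In a random partition this number stays very close to $m$ throughout the middle third of $[n]$, so the largest crossing is the best of many nearly independent attempts. The term $\frac14m^{1/6}L^{2/3}$ in \eqref{norm} agrees with what one would guess from the growth of the maximum of the Airy process on long intervals \cite{BB}, although we make no use of that process.

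Section \ref{prelim-sect} recalls what we need from \cite{CDDSY,Marberg}. In Section \ref{rect-sect} we realize a random matching with prescribed left and right endpoints inside a planar Poisson process. This lets us compare it with a rectangle whose corner slides along a hyperbola. The process of Young diagrams defined by such a rectangle is due to Borodin and Olshanski \cite{BO}, and an inequality of the type proved by Aldous and Brown \cite{AB} reduces its behavior to a single eigenvalue. Section \ref{eig-sect} computes the asymptotics of that eigenvalue. Section \ref{proof-sect} completes the proof using Stam's urn model \cite{Stam}, which was also the starting point of \cite{CDKR}. Some further consequences appear in Section \ref{ext-sect}.

\section{Preliminaries}\label{prelim-sect}

Let $\YY$ be the set of integer partitions, and let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$. Write $B_{j,k}\subset\YY$ for the set of diagrams with at most $j$ columns and at most $k$ rows. If $\sh(\sigma)$ is the Robinson--Schensted shape of a permutation $\sigma$, then by Schensted's theorem \cite{Schensted} we have $\sh(\sigma)\in B_{j,k}$ exactly when $\sigma$ has no increasing subsequence longer than $j$ and no decreasing subsequence longer than $k$.

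A \emph{word} will mean a sequence $w$ of $\ell$ letters from $\{\up,\dn\}$ together with \emph{heights} $h_0,\dots,h_\ell\ge0$, where $h_t-h_{t-1}$ is $1$ if letter $t$ is $\up$ and $-1$ if it is $\dn$. It is a \emph{Dyck word} if $h_0=h_\ell=0$. The \emph{type} of a complete matching $M$ of $[\ell]$ is the Dyck word with $\up$ at the left endpoints of arcs and $\dn$ at the right endpoints.

An arc $(a,b)$ of $M$ is \emph{open at time $t$} if $a\le t<b$. List the open arcs in order of their left endpoints, and let $\sigma_t(M)$ be the permutation of $[h_t]$ giving the relative order of their right endpoints. The arcs of a crossing or nesting are all open at a common time, so
\begin{equation}\label{box-eq}
\Cr(M)\le j\text{ and }\Ne(M)\le k\qquad\Longleftrightarrow\qquad\sh(\sigma_t(M))\in B_{j,k}\text{ for all }t.
\end{equation}
We use the bijection of \cite{CDDSY} in the form given in \cite[Section 2]{Marberg}.

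\begin{theorem}[See Chen \emph{et al.} \cite{CDDSY}]\label{osc-thm}
The map $M\mapsto(\sh(\sigma_t(M)))_{0\le t\le\ell}$ is a bijection from complete matchings of $[\ell]$ to sequences in $\YY$ which begin and end at $\varnothing$ and in which each step adds or removes one box.
\end{theorem}

\begin{definition}
The \emph{chain driven by} a word $w$ is the following sequence of random permutations $\sigma_0,\dots,\sigma_\ell$. The permutation $\sigma_0$ of $[h_0]$ is uniform. At a letter $\up$ we append a new last entry, whose relative value is uniform and independent of the past. At a letter $\dn$ we delete the smallest entry. After each step the entries are standardized.
\end{definition}

Both moves preserve the uniform distribution. Hence each $\sigma_t$ is uniform, and the part of the chain belonging to a segment of $w$ is the chain driven by that segment.

\begin{lemma}\label{chain-lem}
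If $M$ is uniform among the complete matchings of type $w$, then $(\sigma_t(M))_t$ is the chain driven by $w$.
\end{lemma}

\begin{proof}
For any $M$ of type $w$, a letter $\up$ appends an entry to $\sigma_t(M)$ and a letter $\dn$ deletes the smallest entry. Every choice of relative values at the letters $\up$ arises from exactly one matching, since these choices tell us which arc ends at each $\dn$.
\end{proof}

Now let $\Lambda$ be an $r$-colored partition of $[n]$. Its \emph{skeleton} is the list, for $c\in[r]$, of the set of left endpoints and the set of right endpoints of the arcs of color $c$. This is the same information as the block minima and maxima of each $\Lambda_c$. The skeleton determines Dyck words $w_1,\dots,w_r$ as follows. For $i=1,\dots,n$ in turn, append $\dn$ to $w_c$ if $i$ is the right endpoint of an arc of color $c$, and then append $\up$ if $i$ is the left endpoint of such an arc. Pairing the two letters of each arc gives a complete matching $M_c$ of type $w_c$. The next lemma is the probabilistic form of Marberg's decomposition \cite[Sections 1 and 2]{Marberg}.

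\begin{lemma}\label{color-lem}
We have $\Cr(M_c)=\Cr(\Lambda_c)$ and $\Ne(M_c)=\Ne(\Lambda_c)$. If $\Lambda$ is uniform, then given its skeleton the matchings $M_1,\dots,M_r$ are independent, and $M_c$ is uniform among the matchings of type $w_c$.
\end{lemma}

\begin{proof}
The $\up$ contributed by $i$ precedes the $\dn$ contributed by $i'$ exactly when $i<i'$. So the matchings of type $w_c$ correspond to the ways of joining the left endpoints of color $c$ to later right endpoints of color $c$, and crossings and nestings are preserved. A set of colored arcs comes from a colored partition if and only if no two arcs share a left endpoint or share a right endpoint. This condition involves only the skeleton, so all $r$-tuples of matchings of the given types occur, once each.
\end{proof}

\section{Moving rectangles and walks on Young's lattice}\label{rect-sect}

Let $\Pi$ be a Poisson process of intensity one on $(0,\infty)^2$. For $u,v>0$, read the points of $\Pi$ in the rectangle $R(u,v)=(0,u]\times(0,v)$ from left to right, and record their ranks from top to bottom, so that the highest point has rank $1$. Call the resulting permutation $\sigma(u,v)$. Enlarging the rectangle cannot shorten a longest increasing or decreasing subsequence. For $\theta>0$ and $T\ge0$, define
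\[
Q_{j,k}(\theta,T)=\PP\Bigl(\sh\bigl(\sigma(\theta^2e^t,e^{-t})\bigr)\in B_{j,k}\text{ for all }t\in[0,T]\Bigr).
\]

Let $\RR\YY$ be the real vector space with orthonormal basis $\YY$. Let $U$ send a diagram to the sum of the diagrams obtained by adding a box, and let $D$ be its adjoint. Define an operator $\cH$ on $\RR\YY$, and a unit vector $\psi\in\ell^2(\YY)$, by
\[
\cH\lambda=(\theta^2+|\lambda|)\lambda-\theta(U+D)\lambda\qquad\text{and}\qquad\psi(\lambda)=e^{-\theta^2/2}\,\frac{\theta^{|\lambda|}f^\lambda}{|\lambda|!}.
\]
Write $\cH_{j,k}$ and $\psi_{j,k}$ for the submatrix and subvector indexed by $B_{j,k}$. Let $\alpha_{j,k}=\alpha_{j,k}(\theta)$ be the smallest eigenvalue of the symmetric matrix $\cH_{j,k}$. Transposing diagrams shows that $\alpha_{j,k}=\alpha_{k,j}$.

The following formula expresses the Markov property found in \cite{BO}. We include a derivation from Theorem \ref{osc-thm}.

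\begin{proposition}\label{path-prop}
$Q_{j,k}(\theta,T)=\langle\psi_{j,k},e^{-T\cH_{j,k}}\psi_{j,k}\rangle$.
\end{proposition}

\begin{proof}
At time $0$ the rectangle $R(\theta^2e^t,e^{-t})$ holds a Poisson number of points with mean $\theta^2$. New points enter from the right at rate $\theta^2$. A point has uniform height in the rectangle when it is first seen, so it leaves through the top after an independent exponential time of mean one. The number $h$ of points is therefore a birth and death process with rates $\theta^2$ and $h$, and each death removes a uniformly chosen point.

Suppose the jumps in $[0,T]$ spell a word $w$ of length $\ell$. Treat the initial points as having entered from left to right, and let the points present at time $T$ leave. Pairing entrances with exits gives a matching of type $\up^{h_0}w\dn^{h_\ell}$, whose open arcs give the permutations $\sigma(\theta^2e^t,e^{-t})$. Given $w$ and the jump times, this matching is uniform. There are $h_\ell!\,C$ matchings of this type, where $C$ is the product of the heights just before the letters $\dn$ of $w$. By Theorem \ref{osc-thm}, exactly $f^{\lambda^0}f^{\lambda^\ell}$ of them pass through a given sequence of shapes $\lambda^0,\dots,\lambda^\ell$ during $w$.

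If $w$ has $p$ letters $\up$, then $2h_0+2p=h_0+h_\ell+\ell$. The density of a path $\lambda(t)$ through these shapes, with given jump times, is thus
\[
\frac{e^{-\theta^2}\theta^{2h_0}}{h_0!}\cdot\theta^{2p}\,C\,e^{-\int_0^T(\theta^2+|\lambda(t)|)dt}\cdot\frac{f^{\lambda^0}f^{\lambda^\ell}}{h_\ell!\,C}
=\psi(\lambda^0)\,\theta^\ell\,e^{-\int_0^T(\theta^2+|\lambda(t)|)dt}\,\psi(\lambda^\ell).
\]
Sum over sequences in $B_{j,k}$ and integrate over the jump times. The result is the expansion of $\langle\psi_{j,k},e^{-T\cH_{j,k}}\psi_{j,k}\rangle$ in powers of the off-diagonal part of $\cH_{j,k}$.
\end{proof}

\begin{lemma}\label{gap-lem}
For all $g\in\RR\YY$ we have $\langle g,\cH g\rangle\ge\|g\|^2-\langle g,\psi\rangle^2$.
\end{lemma}

\begin{proof}
We use the relation $DU-UD=I$ of Stanley \cite{Stanley}. Let $v$ run over a homogeneous orthonormal basis of $\ker D$. The relation gives $DU^iv=iU^{i-1}v$, and each homogeneous component of $\RR\YY$ is the orthogonal sum of its parts in $\ker D$ and in the image of $U$. It follows that the vectors $U^iv/\sqrt{i!}$ form an orthonormal basis of $\RR\YY$. For fixed $v$ of degree $d$ they span an invariant subspace, on which $\cH=d+(U-\theta)(D-\theta)$. Hence $\cH\ge1$ on this subspace when $d\ge1$.

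It remains to treat $v=\varnothing$. Let $e_i=U^i\varnothing/\sqrt{i!}$. Then $\psi=\sum_i\psi_ie_i$, where $\psi_i^2=\PP(X=i)$ for a Poisson variable $X$ of mean $\theta^2$. If $g=\sum_i\phi(i)\psi_ie_i$, then
\[
\langle g,\cH g\rangle=\|(D-\theta)g\|^2=\theta^2\,\EE\bigl(\phi(X+1)-\phi(X)\bigr)^2\ge\mathrm{Var}\,\phi(X)=\|g\|^2-\langle g,\psi\rangle^2
\]
by the Poincar\'e inequality for the Poisson distribution.
\end{proof}

In particular $\alpha_{j,k}\ge0$. We also obtain the following bounds (compare \cite{AB}).

\begin{corollary}\label{exp-cor}
For all $T\ge0$ we have $(1-\alpha_{j,k})e^{-\alpha_{j,k}T}\le Q_{j,k}(\theta,T)\le e^{-\alpha_{j,k}T}$.
\end{corollary}

\begin{proof}
The upper bound holds since $\|\psi_{j,k}\|\le1$. A unit eigenvector $g$ for $\alpha_{j,k}$ has $\langle g,\psi\rangle^2\ge1-\alpha_{j,k}$ by Lemma \ref{gap-lem}. The lower bound follows by keeping only its term in the spectral expansion of the formula in Proposition \ref{path-prop}.
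\end{proof}

The word of a set partition is not typical of a birth and death process, since most of its letters come in adjacent pairs $\dn\up$. The next lemma lets us ignore this difference: every word can be followed by a moving rectangle.

\begin{lemma}\label{embed-lem}
Let $w$ be a word with $h_0\ge1$. There are random numbers $u_0\le\dots\le u_\ell$ and $1=v_0\ge\dots\ge v_\ell$, defined from $\Pi$, with the following properties.
\begin{itemize}
\item[(a)] The permutations $\sigma_t=\sigma(u_t,v_t)$ form the chain driven by $w$.
\item[(b)] At a letter $\up$ we have $v_t=v_{t-1}$ and $u_t=u_{t-1}+E_t/v_t$. At a letter $\dn$ we have $u_t=u_{t-1}$ and $v_t=v_{t-1}e^{-E_t/h_{t-1}}$. Here $E_1,\dots,E_\ell$ are independent standard exponential variables.
\item[(c)] If $E$ is a standard exponential variable independent of $\Pi$, then $(u_t+E)v_t$ has the gamma distribution with shape $h_t+1$.
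\end{itemize}
\end{lemma}

\begin{proof}
Let $u_0$ be the least $u$ for which $R(u,1)$ contains $h_0$ points. At a letter $\up$, move the right side of the rectangle to the right until one more point is included. At a letter $\dn$, lower the top side to the level of the highest point, which is thereby excluded.

Condition on the values $(u_s,v_s,\sigma_s)$ for $s\le t$. We claim that the set of ordinates of the points in $R(u_t,v_t)$ is then distributed as a set of $h_t$ independent uniform points of $(0,v_t)$, and that to the right of $u_t$ the process $\Pi$ is an independent Poisson process. This is clear for $t=0$, and $\sigma_0$ is uniform.

At a letter $\up$, the horizontal distance to the new point is exponential with rate $v_{t-1}$, and its ordinate is uniform and independent. The rank of one among several independent uniform points is uniform and independent of the set they form, so the claim persists. At a letter $\dn$, the highest ordinate is $v_{t-1}e^{-E_t/h_{t-1}}$ with $E_t$ exponential, and given this value the others are independent and uniform below it. This proves the claim, along with (a) and (b). It also shows that the $E_t$ are independent of $u_0$.

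For (c), note that $u_0+E$ is gamma with shape $h_0+1$. A letter $\up$ adds an independent exponential variable to $(u_t+E)v_t$. A letter $\dn$ at height $h$ multiplies it by an independent $\mathrm{Beta}(h,1)$ variable, which turns shape $h+1$ into shape $h$.
\end{proof}

\section{The smallest eigenvalue}\label{eig-sect}

In this section $\theta\to\infty$. Call an integer $j=j(\theta)$ \emph{admissible} if $j=2\theta+x\theta^{1/3}$ with $x\to\infty$ and $x\le\theta^{1/10}$. In this case let
\[
\kappa_\theta(j)=\frac{\theta^{1/3}}{4\pi\sqrt x}\exp\left(-\tfrac43x^{3/2}\right).
\]

\begin{theorem}\label{eig-thm}
Suppose $j$ is admissible.
\begin{itemize}
\item[(a)] Uniformly for $k\ge j$, we have $\alpha_{j,k}\ge(1-o(1))\kappa_\theta(j)$.
\item[(b)] If $k$ is also admissible, then $\alpha_{j,k}\sim\kappa_\theta(j)+\kappa_\theta(k)$.
\end{itemize}
\end{theorem}

The additivity in (b) is the source of the independence in Theorem \ref{main-thm}. The proof uses the familiar description of Young diagrams as free fermions with Bessel eigenfunctions (see, e.g., \cite{PS}). For real $\nu$ write
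\[
J_\nu(2\theta)=\rho(\nu)\sin\pi\varphi(\nu)\qquad\text{and}\qquad-Y_\nu(2\theta)=\rho(\nu)\cos\pi\varphi(\nu),
\]
where $\rho>0$ and $\varphi$ is continuous with $\varphi(+\infty)=0$. For $\nu\ge2\theta$ let $g(\nu)=\int_{2\theta}^\nu\operatorname{arccosh}(s/2\theta)\,ds$.

\begin{lemma}\label{phase-lem}
The function $p=-\varphi'$ decreases strictly from $1$ to $0$ and satisfies $p(\nu)+p(-\nu)=1$. If $(\nu-2\theta)/\theta^{1/3}\to\infty$, then $\varphi(\nu)\sim e^{-2g(\nu)}/2\pi$.
\end{lemma}

\begin{proof}
Let $I(\nu)=\int_0^\infty K_0(4\theta\sinh t)e^{2\nu t}dt$, which increases strictly from $0$ to $\infty$. Nicholson's integral and its companion \cite[\S13.73]{Watson} state that, at the argument $2\theta$,
\[
J_\nu^2+Y_\nu^2=\frac4{\pi^2}\bigl(I(\nu)+I(-\nu)\bigr)\qquad\text{and}\qquad J_\nu\,\partial_\nu Y_\nu-Y_\nu\,\partial_\nu J_\nu=-\frac4\pi I(-\nu).
\]
Hence $p(\nu)=I(-\nu)/(I(\nu)+I(-\nu))$, which gives the first assertion.

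For $\nu\ge2\theta$ we have $J_\nu(2\theta)>0>Y_\nu(2\theta)$, so $\pi\varphi(\nu)=\arctan(-J_\nu/Y_\nu)$. Olver's uniform expansions \cite[\S10.20]{DLMF} give $-J_\nu/Y_\nu=(1+o(1))\mathrm{Ai}(\zeta)/\mathrm{Bi}(\zeta)$ uniformly for $\nu\ge2\theta$, where $\frac23\zeta^{3/2}=g(\nu)$. Under our hypothesis $\zeta\to\infty$, and the ratio is asymptotic to $\frac12e^{-2g(\nu)}$.
\end{proof}

Integrating $p$ over $[-\epsilon,\epsilon]$ shows that the function
\[
F(\epsilon)=\varphi(-\epsilon)\qquad\text{satisfies}\qquad F(\epsilon)=\epsilon+\varphi(\epsilon).
\]
It is an increasing convex bijection from $\RR$ to $(0,\infty)$, with $F'=1-p<1$.

\begin{lemma}\label{exact-lem}
Let $N=j+k$. For each $i\in[N]$ there is a unique real number $\epsilon_i$ with
\begin{equation}\label{quant-eq}
F(\epsilon_i)-\varphi(N+1-\epsilon_i)=i,
\end{equation}
and $\alpha_{j,k}=\theta^2-\binom{k+1}2+\epsilon_1+\dots+\epsilon_k$.
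\end{lemma}

\begin{proof}
Let $A$ be the $N\times N$ tridiagonal matrix with diagonal entries $1,\dots,N$ and off-diagonal entries $-\theta$. Identify $\lambda\in B_{j,k}$ with $e_{s_1}\wedge\dots\wedge e_{s_k}$ in the $k$th exterior power of $\RR^N$, where $s_i=\lambda_i+k+1-i$. Adding or removing a box changes one $s_i$ by one, and $|\lambda|=\sum_i s_i-\binom{k+1}2$. So $\cH_{j,k}$ is $\theta^2-\binom{k+1}2$ plus the derivation induced by $A$. The smallest eigenvalue of this derivation is the sum of the $k$ smallest eigenvalues of $A$.

For real $\epsilon$, let $\phi(s)=\rho(s-\epsilon)\sin\pi\bigl(\varphi(-\epsilon)-\varphi(s-\epsilon)\bigr)$. This is a linear combination of $J_{s-\epsilon}(2\theta)$ and $Y_{s-\epsilon}(2\theta)$, so the Bessel recurrence gives $s\phi(s)-\theta\phi(s-1)-\theta\phi(s+1)=\epsilon\phi(s)$. Also $\phi(0)=0$, and $\phi(1)\ne0$ because $0<p<1$. Therefore $\epsilon$ is an eigenvalue of $A$ exactly when $\phi(N+1)=0$, that is, when
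\[
F(\epsilon)-\varphi(N+1-\epsilon)=\int_{-\epsilon}^{N+1-\epsilon}p(\nu)\,d\nu
\]
is an integer. This integral increases strictly from $0$ to $N+1$ as $\epsilon$ runs over $\RR$. The eigenvalues of $A$ are thus $\epsilon_1<\dots<\epsilon_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eig-thm}]
Define $\eta_i$ by $F(\eta_i)=i$. By \eqref{quant-eq} we have $\epsilon_i>\eta_i$, and $\epsilon_i\to\eta_i$ when $j\to\infty$ with $\theta$ and $k$ fixed. Hence
\begin{equation}\label{split-eq}
\alpha_{j,k}=\beta_k+\Delta_{j,k},\qquad\text{where}\quad\beta_k=\lim_{j\to\infty}\alpha_{j,k}\ge0\quad\text{and}\quad\Delta_{j,k}=\sum_{i=1}^k(\epsilon_i-\eta_i)>0.
\end{equation}
We claim that if $j$ and $k_0$ are admissible, then
\begin{equation}\label{claim-eq}
\Delta_{j,k}\sim\kappa_\theta(j)\qquad\text{uniformly for }k\ge k_0 .
\end{equation}

Write $j=2\theta+x\theta^{1/3}$ and $K=\lceil\theta^{1/3}\rceil$. Expanding $\operatorname{arccosh}$ near $1$ gives
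\[
2g(j)=\tfrac43x^{3/2}+o(1)\qquad\text{and}\qquad g'(j+K+1)\sim g'(j)\sim\sqrt x\,\theta^{-1/3}.
\]
In particular $g'(j)\to0$ and $Kg'(j)\to\infty$. Since $g$ is convex, Lemma \ref{phase-lem} and summation of geometric series give
\begin{equation}\label{sum-eq}
\sum_{l=1}^K\varphi(j+l\pm1)\sim\frac{e^{-2g(j)}}{4\pi g'(j)}\sim\kappa_\theta(j)\qquad\text{and}\qquad\sum_{l>S}\varphi(j+l-1)=O\bigl(\kappa_\theta(j)e^{-2Sg'(j)}\bigr),
\end{equation}
the latter uniformly for $S\ge K$. The same lemma shows that $\varphi(j)$ and $\varphi(k-K-1)$ tend to zero.

Index the terms of $\Delta_{j,k}$ by $l=k+1-i\in[k]$. At $\epsilon=i+1$, the left side of \eqref{quant-eq} equals $i+1+\varphi(i+1)-\varphi(j+l-1)$, which exceeds $i$. So $\epsilon_i<i+1$. Since $F(\epsilon_i)-F(\eta_i)=\varphi(N+1-\epsilon_i)$ and $F$ is convex with $F'<1$, we get
\begin{equation}\label{shift-eq}
\varphi(N+1-\epsilon_i)\le\epsilon_i-\eta_i\le\frac{\varphi(j+l-1)}{F'(\eta_i)}.
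\end{equation}
We consider three ranges of $l$.
\begin{itemize}
\item Suppose $l\le K$. Then $F(i-1)=i-1+\varphi(k-l)<i$, so $\epsilon_i>\eta_i>i-1\ge k-K$. The left side of \eqref{shift-eq} is therefore at least $\varphi(j+l+1)$. Moreover $F'(\eta_i)\ge1-p(k-K)\ge1-\varphi(k-K-1)=1-o(1)$. By \eqref{sum-eq}, these terms contribute $(1+o(1))\kappa_\theta(j)$.
\item Suppose $K<l\le k/2$. As $p\le\frac12$ on $[0,\infty)$, we have $F(0)\le k/2+\varphi(k)\le i$. Thus $\eta_i\ge0$ and $F'(\eta_i)\ge\frac12$. These terms contribute $O(\kappa_\theta(j)e^{-2Kg'(j)})=o(\kappa_\theta(j))$.
\item Suppose $l>k/2$, so that $l>\theta$. If $\eta_i\ge0$ then $F'(\eta_i)\ge\frac12$. Otherwise $F(\eta_i)\ge1$ and $F(-j)=\varphi(j)\le\frac12$, so convexity gives $F'(\eta_i)\ge1/(2j)$. These terms contribute $O(j\kappa_\theta(j)e^{-2\theta g'(j)})=o(\kappa_\theta(j))$.
\end{itemize}
This proves \eqref{claim-eq}, and (a) follows from \eqref{split-eq}.

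For (b), fix $\theta$ for a moment. As $j\to\infty$ we have $Q_{j,j}(\theta,1)\to1$, so $\alpha_{j,j}\to0$ by Corollary \ref{exp-cor}, and hence $\beta_j\to0$ by \eqref{split-eq}. The symmetry $\alpha_{j,k}=\alpha_{k,j}$ now gives
\[
\beta_k=\lim_{j\to\infty}(\beta_j+\Delta_{k,j})=\lim_{j\to\infty}\Delta_{k,j}.
\]
The uniformity in \eqref{claim-eq} shows that $\beta_k\sim\kappa_\theta(k)$ for admissible $k$. Together with \eqref{split-eq} and \eqref{claim-eq}, this is (b).
\end{proof}

\section{Random colored set partitions}\label{proof-sect}

We return to the notation \eqref{norm}, with $r$ fixed and $n\to\infty$. Let $\mu=rm$, so that $n=\mu\log(r\mu)$. A quantity is \emph{negligible} if it is $O(n^{-C})$ for every $C$.

Let $i_0=\lfloor\mu(L/3-\log L)\rfloor$ and $i_1=\lceil\mu(L/3+\log L)\rceil$. Both are asymptotic to $n/3$. The \emph{outer segment} of $w_c$ consists of the letters contributed by the elements $i$ with $i_0<i\le n-i_0$. The \emph{inner segment} is defined in the same way using $i_1$.

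\begin{definition}\label{reg-def}
A skeleton is \emph{regular} if each of its words $w_c$ satisfies the following conditions.
\begin{itemize}
\item[(i)] Before and after the outer segment, all heights are at most $m-\frac34m^{2/3}L$.
\item[(ii)] On the outer segment all heights lie between $m-3m^{2/3}L$ and $m+3m^{2/3}/L$. On the inner segment they are at least $m-3m^{2/3}/L$.
\item[(iii)] In each of the two segments, the number of letters $\dn$ is within $\frac12m\sqrt L$ of $mL/3$.
\end{itemize}
\end{definition}

\begin{lemma}\label{reg-lem}
The probability that a uniformly random $r$-colored partition of $[n]$ has an irregular skeleton is negligible.
\end{lemma}

\begin{proof}
We use a colored version of Stam's model \cite{Stam}. Choose a positive integer $N$ with $\PP(N=s)$ proportional to $s^n/(r^ss!)$. Give each element of $[n]$ an independent uniform urn in $[N]$ and an independent uniform color. The nonempty urns are the blocks, and each arc takes the color of its left endpoint. A given partition with $b$ blocks arises with probability proportional to
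\[
\sum_s\frac{s(s-1)\cdots(s-b+1)}{r^ss!}=e^{1/r}r^{-b},
\]
and a given coloring of its $n-b$ arcs then has probability $r^{b-n}$. So the colored partition is uniform.

We have $\PP(N=s+1)/\PP(N=s)=(1+1/s)^n/(r(s+1))$. Since $\frac1{s+1}\le\log(1+1/s)\le\frac1s$ and $e^{n/\mu}=r\mu$, this ratio is at most $\mu/s$ for $s\ge\mu$, and at least $\mu/(s+1)$ for $s+1\le\mu$. Multiplying these bounds shows that $\PP(|N-\mu|>m^{0.55})$ is negligible. Condition on a value of $N$ with $|N-\mu|\le m^{0.55}$, and let $\xi=1-1/N$.

Let $h_c(i)$ count the arcs $(a,b)$ of color $c$ with $a\le i<b$, and let $d_c(i)$ count those with $b\le i$. An urn gives an arc of the first kind when it meets both $[i]$ and its complement. Every element of $[i]$ which is not first in its urn ends an arc of the second kind. Therefore
\[
\EE h_c(i)=\frac Nr\bigl(1-\xi^i-\xi^{n-i}+\xi^n\bigr)\qquad\text{and}\qquad\EE d_c(i)=\frac1r\bigl(i-N(1-\xi^i)\bigr).
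\]
Changing the urn and color of one element affects a bounded number of arcs. By the bounded differences inequality, a deviation of $m^{0.55}$ from either mean has probability at most $2\exp(-\delta m^{1.1}/n)$ for a constant $\delta>0$, which is negligible. Also $\xi^i=e^{-i/\mu}+O(m^{-0.45})$ uniformly in $i$. Outside an event of negligible probability, we thus have for all $i$ and $c$ that
\[
h_c(i)=m\bigl(1-e^{-i/\mu}-e^{-(n-i)/\mu}\bigr)+O(m^{0.55})\qquad\text{and}\qquad d_c(i)=mi/\mu+O(m).
\]
The height of $w_c$ after the letters of $i$ is $h_c(i)$, and the height between two letters of one element differs from this by one. Now $me^{-i_0/\mu}\sim m^{2/3}L$, $me^{-i_1/\mu}\sim m^{2/3}/L$, and $n/\mu=L+2\log r$. The three conditions follow.
\end{proof}

Set $\theta_\pm=(m\pm4m^{2/3}/L)^{1/2}$ and $T_\pm=L/3\pm\sqrt L$.

\begin{proposition}\label{sandwich-prop}
There is a negligible $\varepsilon_n$ such that for every regular skeleton $\Sigma$, every $c\in[r]$, and all integers $j,k\ge2\sqrt m$,
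\[
Q_{j,k}(\theta_+,T_+)-\varepsilon_n\le\PP\bigl(\Cr(\Lambda_c)\le j\text{ and }\Ne(\Lambda_c)\le k\bigm|\Sigma\bigr)\le Q_{j,k}(\theta_-,T_-)+\varepsilon_n .
\]
\end{proposition}

\begin{proof}
By \eqref{box-eq} and Lemmas \ref{chain-lem} and \ref{color-lem}, the middle term is the probability that the chain $(\sigma_t)$ driven by $w_c$ has all of its shapes in $B_{j,k}$.

We first dispose of the times outside the outer segment. Let $\theta_0^2=m-\frac12m^{2/3}L$ and $j_0=\lfloor2\sqrt m\rfloor$. Then $(j_0-2\theta_0)/\theta_0^{1/3}\sim L/2$, so $\alpha_{j_0,j_0}(\theta_0)$ is negligible by Theorem \ref{eig-thm}. By condition (i), at such a time $t$ the rectangle $R(\theta_0^2,1)$ contains at least $h_t$ points with probability at least $\frac12$. When it does, its first $h_t$ points form a uniform permutation. Corollary \ref{exp-cor} with $T=0$ therefore gives
\begin{equation}\label{edge-eq}
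\PP\bigl(\sh(\sigma_t)\notin B_{j_0,j_0}\bigr)\le2\bigl(1-Q_{j_0,j_0}(\theta_0,0)\bigr)\le2\alpha_{j_0,j_0}(\theta_0).
\end{equation}
There are at most $2n+1$ times, so their total contribution is negligible.

Now apply Lemma \ref{embed-lem} to either one of the two segments, and let $\ell$ be its length. By the standard tail bounds for gamma variables, outside an event of negligible probability we have
\begin{equation}\label{track-eq}
|u_tv_t-h_t|\le m^{0.55}\quad\text{for all }t\qquad\text{and}\qquad e^{-T_+}<v_\ell<e^{-T_-}.
\end{equation}
The first statement comes from part (c) of that lemma, since $v_t\le1$. For the second, part (b) gives $\log(1/v_\ell)=\sum E_t/h_{t-1}$, summed over the letters $\dn$. By (ii) each height is $m(1+O(m^{-1/3}L))$, and (iii) gives the number of terms.

For the outer segment, \eqref{track-eq} and (ii) give $u_tv_t\le\theta_+^2$. So $R(u_t,v_t)$ is contained in $R(\theta_+^2e^s,e^{-s})$, where $s=\log(1/v_t)\in[0,T_+]$. If the larger rectangles all have shapes in $B_{j,k}$, then so do the smaller ones. With \eqref{edge-eq}, this proves the lower bound.

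For the inner segment we have $u_tv_t\ge\theta_-^2$. Given $s\in[0,T_-]$, let $t$ be the last time with $v_t\ge e^{-s}$. Then $t<\ell$ and the next letter is $\dn$, so $u_t=u_{t+1}\ge\theta_-^2/v_{t+1}>\theta_-^2e^s$. Hence $R(\theta_-^2e^s,e^{-s})$ is contained in $R(u_t,v_t)$. This proves the upper bound.
\end{proof}

We can now prove the theorems from the introduction.

\begin{proof}[Proof of Theorems \ref{main-thm} and \ref{color-thm}]
Suppose $-\sqrt L\le y\le L^2$, and let $j(y)=\lfloor a_n+yb_n\rfloor$ and $u=y+\log(L^{2/3}/6\pi)$. Let $\theta$ be either of $\theta_\pm$, so that $\theta=\sqrt m+O(m^{1/6}/L)$. Then $j(y)=2\theta+x\theta^{1/3}$ with
\[
x=\tfrac14L^{2/3}+uL^{-1/3}+O(1/L),\qquad\text{so that}\qquad\tfrac43x^{3/2}=\frac L6\left(1+\frac{4u}L+O(L^{-5/3})\right)^{3/2}.
\]
In particular $j(y)$ is admissible and exceeds $2\sqrt m$. For fixed $y$ we have $\frac43x^{3/2}=L/6+u+o(1)$ and $\sqrt x\sim\frac12L^{1/3}$, while $\theta^{1/3}\sim e^{L/6}$. Therefore
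\begin{equation}\label{rate-eq}
T_\pm\,\kappa_{\theta_\pm}(j(y))\sim\frac L3\cdot\frac{e^{-u}}{2\pi L^{1/3}}=e^{-y}.
\end{equation}
By Theorem \ref{eig-thm}, $\alpha_{j(y),j(z)}(\theta_\pm)\to0$ and $T_\pm\alpha_{j(y),j(z)}(\theta_\pm)\to e^{-y}+e^{-z}$. Corollary \ref{exp-cor} and Proposition \ref{sandwich-prop} now give
\begin{equation}\label{cond-eq}
\PP\bigl(\Cr(\Lambda_c)\le j(y)\text{ and }\Ne(\Lambda_c)\le j(z)\bigm|\Sigma\bigr)\longrightarrow\exp(-e^{-y}-e^{-z})
\end{equation}
uniformly over regular skeletons $\Sigma$. The colors are independent given $\Sigma$ by Lemma \ref{color-lem}, and $\Sigma$ is regular with probability tending to one by Lemma \ref{reg-lem}. This proves joint convergence in distribution.

For the moments, let $Z=(\Cr(\Lambda_c)-a_n)/b_n$; the argument for nestings is the same. It suffices to show that $\EE|Z|^p$ is bounded for each $p$. The formula for $x$ gives $\frac43x^{3/2}\ge L/6+u-o(1)$ for $0\le y\le L^2$, and $\frac43x^{3/2}=L/6+u+O(1)$ for $-\sqrt L\le y\le0$. So the left side of \eqref{rate-eq} is $O(e^{-y})$ in the first range, and is at least a constant multiple of $e^{-y}$ in the second.

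In the first range, apply the lower bound of Proposition \ref{sandwich-prop} with $k=j$, noting that $1-Q_{j,j}(\theta,T)\le(1+T)\alpha_{j,j}$. In the second, apply the upper bound with $k=n$, together with Theorem \ref{eig-thm}(a). For some constants $C,\delta>0$ and up to negligible errors, we obtain
\[
\PP(Z>y)\le Ce^{-y}\quad(0\le y\le L^2)\qquad\text{and}\qquad\PP(Z\le y)\le\exp(-\delta e^{-y})\quad(-\sqrt L\le y\le0).
\]
These bounds are themselves negligible at $y=L^2$ and $y=-\sqrt L$, and $|Z|\le n$ always. So every moment of $Z$ is bounded.
\end{proof}

\section{Some extensions}\label{ext-sect}

We close with a few consequences of the proof, and a question.

\subsection{Prescribed endpoints}

The symmetry theorems of \cite{CDDSY,Marberg} hold with the block minima and maxima fixed. By \eqref{cond-eq}, our limit law has a similar refinement.

\begin{corollary}
The convergence in distribution in Theorem \ref{color-thm} also holds when $\Lambda$ is uniform among the colored partitions with a prescribed regular skeleton, uniformly in the choice of skeleton.
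\end{corollary}

We can also locate the extremal configurations.

\begin{corollary}
Fix $\delta>0$. With probability tending to one, every largest crossing or nesting of $\Lambda_c$ has its last left endpoint and its first right endpoint between $(\frac13-\delta)n$ and $(\frac23+\delta)n$.
\end{corollary}

\begin{proof}
All arcs of a crossing or nesting are open at every time between these two endpoints. With probability tending to one, its size exceeds $2\sqrt m$ by Theorem \ref{color-thm}, and then \eqref{edge-eq} confines all such times to the outer segment.
\end{proof}

\subsection{Enhanced crossings and nestings}

The \emph{enhanced} statistics of \cite{CDDSY} treat singleton blocks as loops and allow the last left endpoint of a crossing or nesting to equal the first right endpoint. Deleting the arc $(i_k,j_k)$ from an enhanced $k$-crossing or $k$-nesting leaves an ordinary one of size $k-1$. The enhanced statistics therefore exceed the ordinary ones by at most one. As $b_n\to\infty$, we have:

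\begin{corollary}
Theorem \ref{main-thm} holds for the enhanced crossing and nesting numbers.
\end{corollary}

\subsection{The number of colors needed}

Nesting is a partial order on the arcs of $P$. Hence $\Ne(P)$ is the least number of colors with which the arcs can be colored so that no two of the same color nest, and Theorem \ref{main-thm} gives the limit law of that number. Crossing is not transitive, and the corresponding number for crossings can exceed $\Cr(P)$. Our methods do not answer the following.

\begin{question}
Let $\chi(P)$ be the least number of colors with which the arcs of $P$ can be colored so that no two of the same color cross. Does $(\chi(P)-a_n)/b_n$ converge to a Gumbel variable when $P$ is a uniformly random partition of $[n]$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} D. J. Aldous and M. Brown, Inequalities for rare events in time-reversible Markov chains I, in \emph{Stochastic Inequalities}, IMS Lecture Notes Monogr. Ser. 22 (1992), 1--16.

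\bibitem{BDJ} J. Baik, P. Deift, and K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, \emph{J. Amer. Math. Soc.} 12 (1999), 1119--1178.

\bibitem{BJ} J. Baik and R. Jenkins, Limiting distribution of maximal crossing and nesting of Poissonized random matchings, \emph{Ann. Probab.} 41 (2013), 4359--4406.

\bibitem{BR} J. Baik and E. M. Rains, The asymptotics of monotone subsequences of involutions, \emph{Duke Math. J.} 109 (2001), 205--281.

\bibitem{BB} R. Basu and S. Bhattacharjee, Limit theorems for extrema of Airy processes, preprint (2024).

\bibitem{BO} A. Borodin and G. Olshanski, Stochastic dynamics related to Plancherel measure on partitions, \emph{Amer. Math. Soc. Transl. Ser. 2} 217 (2006), 9--21.

\bibitem{BMX} M. Bousquet-M\'elou and G. Xin, On partitions avoiding 3-crossings, \emph{S\'em. Lothar. Combin.} 54 (2006), B54e.

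\bibitem{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley, and C. H. Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{CDKR} B. Chern, P. Diaconis, D. M. Kane, and R. C. Rhoades, Central limit theorems for some set partition statistics, \emph{Adv. in Appl. Math.} 70 (2015), 92--105.

\bibitem{Marberg} E. Marberg, Crossings and nestings in colored set partitions, \emph{Electron. J. Combin.} 20(4) (2013), P6.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PS} M. Pr\"ahofer and H. Spohn, Scale invariance of the PNG droplet and the Airy process, \emph{J. Stat. Phys.} 108 (2002), 1071--1106.

\bibitem{Schensted} C. Schensted, Longest increasing and decreasing subsequences, \emph{Canad. J. Math.} 13 (1961), 179--191.

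\bibitem{Stam} A. J. Stam, Generation of a random partition of a finite set by an urn model, \emph{J. Combin. Theory Ser. A} 35 (1983), 231--240.

\bibitem{Stanley} R. P. Stanley, Differential posets, \emph{J. Amer. Math. Soc.} 1 (1988), 919--961.

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, second edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
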